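\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.35in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
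\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\begin{document}
\title[Rearrangement on the fuzzy sphere]{A rearrangement inequality for
entangled states on the fuzzy sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp inequality of Riesz type is proved for the Newtonian interaction of
two many-particle systems on the fuzzy sphere. On the tensor product of any
two irreducible representations of $U(N)$, the interaction is maximized among
all states, entangled or not, by the highest weight vector. Analogues for
$Sp(2n)$ and $SO(2n+1)$ follow, as does a description of the energy maximizers
in Zeitlin's model. The proof identifies the interaction with the obstruction
to hard Lefschetz for a family of Hecke modifications.
\end{abstract}

\maketitle

\section{Introduction}
Let $SU(2)$ act irreducibly on $\C^N$. Under conjugation
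$\gl_N=\g_0\oplus\dots\oplus\g_{N-1}$, where $\g_\ell$ is irreducible of
dimension $2\ell+1$. The algebra $\gl_N$ with this action is the fuzzy sphere
\cite{Ho,Ma}, and $\g_\ell$ takes the place of the spherical harmonics of
degree $\ell$. Let $\Om_\ell\in\g_\ell\otimes\g_\ell$ be dual to the trace
form. On the ordinary sphere $|p-uq|^{-1}=\sum_\ell u^\ell P_\ell(p\cdot q)$,
and $(2\ell+1)P_\ell$ is the reproducing kernel in degree $\ell$. So the
Newtonian interaction of two concentric fuzzy spheres, with radii in the ratio
$u\in[0,1]$, is
\begin{align}\label{E:K}
  K_u=\sum_{\ell=0}^{N-1}\frac{u^\ell}{2\ell+1}\,\Om_\ell .
\end{align}
By the spherical form of the Riesz rearrangement inequality \cite{BT}, the
classical interaction of two densities with given distribution functions is
largest when both decrease with the distance from a common pole. In the
quantum problem the distribution functions become dominant weights $\la,\mu$
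of $U(N)$, and $K_u$ becomes a Hermitian operator on $V_\la\otimes V_\mu$. One
asks whether its largest eigenvalue is attained on the highest weight vector.
The basic case is $\La^a\C^N\otimes\La^b\C^N$. It describes $a$ fermions of
one kind and $b$ of another, and the highest weight vector is a pair of
concentric filled caps.

The closest results that we know are the majorization theorems of Lieb and
Solovej \cite{LS} for spin coherent states, and of De Palma, Trevisan and
Giovannetti \cite{DTG} for inputs of fixed spectrum on the quantum plane. They
concern one density matrix at a time, which here amounts to testing on product
states. A bilinear operator can be much larger on an entangled state than on
any product state (Example \ref{X:three}). For attracting two-component
fermions in the lowest Landau level, the formation of a filled droplet was
observed numerically in \cite{MJR}.

We prove two theorems. Theorem \ref{T:Chev} is a Chevalley rule for a family
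of smooth projective varieties over $\PP^1$. It shows that the eigenvalues of
$K_u$ are the parameters at which a divisor class on this family fails hard
Lefschetz. Theorem \ref{T:main} answers the question above affirmatively, for
all $N$, $\la$, $\mu$ and $0\le u\le1$. No larger range of $u$ works for all
$N$ (Example \ref{X:sharp}). Positive combinations of the $K_u$ include the
Green's function of the fuzzy Laplacian, and for it we find all maximizers.

We have found no earlier proof of this inequality, and no formal statement of
it as a conjecture. Two neighboring problems are not settled here. One is the
contact interaction of \cite{MJR}, which is not a positive combination of the
$K_u$. The other is the interaction of a single species of fermions with
itself.

Three ideas in the proof are borrowed. The family comes from the
Beilinson--Drinfeld degeneration of a product of two Schubert varieties in the
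affine Grassmannian \cite{BD}, with the first Chern class acting as a principal
nilpotent \cite{G}. Hard Lefschetz for a square-zero extension is reduced to an
operator on primitive classes, as in the arithmetic work of K\"unnemann
\cite{Ku} and of Kresch and Tamvakis \cite{KT}. Finally, we encode many
filtrations of a vector space in one bundle on a curve, in the manner of
Faltings and W\"ustholz \cite{FW}.

\section{The fuzzy sphere and the cohomology of Grassmannians}
We fix a model of $\C^N$ that is adapted to Schubert calculus. Cohomology has
complex coefficients, and $H^{2p}$ is said to have degree $p$.

\subsection{The principal $\mathfrak{sl}_2$}
Let $N\ge2$ and $\C^N=\C[y]/(y^N)$. Define
\begin{align*}
  Ey^i=y^{i+1},\qquad Fy^i=i(N-i)y^{i-1},\qquad Hy^i=(2i-N+1)y^i .
\end{align*}
Give $\C^N$ a Hermitian form with $F=E^*$. The $y^i$ are orthogonal, and the
triple $(E,H,F)$ integrates to the irreducible action of $SU(2)$. Matrices are
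written in the orthonormal basis proportional to $y^{N-1},\dots,y,1$. Thus $E$
is upper triangular and $H$ is strictly decreasing.

The submodule $\g_\ell$ has highest weight vector $E^\ell$ \cite{Ko}. The
$\g_\ell$ are stable under $*$ and are orthogonal for the trace form. Let
$\pi_\ell$ be the projection onto $\g_\ell$. Then $\Om_\ell=\sum_T T\otimes T$,
where $T$ runs over an orthonormal basis of Hermitian matrices in $\g_\ell$.

A dominant weight $\la$ of $U(N)$ is regarded as a decreasing diagonal matrix.
Let $V_\la$ be the unitary irreducible representation and $v_\la$ a unit
highest weight vector, so that $\ip{v_\la}{Tv_\la}=\tr(T\la)$. The vector
$v_\la\otimes v_\mu$ spans the top eigenspace of $H$ in $V_\la\otimes V_\mu$,
and $K_u$ commutes with $SU(2)$. Hence $v_\la\otimes v_\mu$ is an eigenvector
of $K_u$, with eigenvalue
\begin{align}\label{E:kappa}
  \ka_u(\la,\mu)=\sum_{\ell=0}^{N-1}\frac{u^\ell}{2\ell+1}\,
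  \tr(\la\,\pi_\ell\mu).
\end{align}

\subsection{Averaging}
For an element $U$ of a representation of $SU(2)$, let $\overline U$ be its
average over the group.

\begin{lem}\label{L:avg}
For $A\in\g_k$ and $B\in\gl_N$ we have
$\overline{A\otimes B}=\tr(AB)\,\Om_k/(2k+1)$.
\end{lem}
\begin{proof}
The invariants in $\g_k\otimes\gl_N$ are the multiples of $\Om_k$. The
functional $A\otimes B\mapsto\tr(AB)$ is invariant and takes the value $2k+1$
on $\Om_k$.
\end{proof}

\begin{lem}\label{L:gauge}
Let $V$ be a finite-dimensional $SU(2)$-module and let $U\in\End(V)$ commute
with $H$. Let $\ep^2=0$. There is $A\in\End(V)$ of weight $-2$ such that, on
$V\oplus\ep V$,
\begin{align*}
  (1+\ep A)(E+\ep U)(1+\ep A)^{-1}=E+\ep\,\overline U .
\end{align*}
\end{lem}
\begin{proof}
In a nontrivial irreducible module, every vector of weight $0$ is the image
under $E$ of a vector of weight $-2$. Applied to $\End(V)$, this gives
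$U-\overline U=[E,A]$. The left side of the formula is $E+\ep(U-[E,A])$.
\end{proof}

\subsection{Grassmann bundles}\label{S:Grass}
Let $\cE$ be a vector bundle of rank $N$ on a smooth projective variety whose
cohomology ring $R$ is even. Let $\Gr_b(\cE)$ be the bundle of rank $b$
quotients, with tautological quotient $Q'$. Put
$P(y)=y^N-c_1(\cE)y^{N-1}+\dots\pm c_N(\cE)$. We use the following form of
Schubert calculus \cite{LT}. There is an $R$-linear isomorphism
\begin{align}\label{E:wedge}
  H^*(\Gr_b(\cE))\cong\La^b_R\bigl(R[y]/(P(y))\bigr),\qquad
  s_\nu(Q')\mapsto y^{\nu_1+b-1}\wedge\dots\wedge y^{\nu_b}.
\end{align}
Under it, the $k$-th power sum $p_k(Q')$ of the Chern roots acts by the
derivation induced by multiplication by $y^k$.

Fix $1\le a,b\le N-1$. Let $X=\Gr_a(\C^N)$, with tautological sequence
$0\to S\to\cO^N\to Q\to0$, and let $Y=\Gr_b(\C^N)$. Then $H^*(X)=\La^a\C^N$,
and $p_k(Q)$ acts as the element $E^k$ of the Lie algebra $\gl_N$ for every
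$k\ge0$. In particular $p_k(Q)=0$ for $k\ge N$. Set
\begin{align*}
  V=H^*(X\times Y)=\La^a\C^N\otimes\La^b\C^N,\qquad n=\dim(X\times Y).
\end{align*}
The part of $V$ of degree $p$ is the eigenspace of $H$ with eigenvalue $2p-n$.
We write $\ka_u$ for the eigenvalue \eqref{E:kappa} of $K_u$ on the top degree
of $V$.

\section{A Chevalley rule for Hecke modifications}\label{S:Chev}
Choose positive integers $M$ and $r$, distinct points $t_1,\dots,t_M$ of
$\C\subset\PP^1$, and elements $g_1,\dots,g_M$ of $U(N)$. Let $t$ be the
coordinate on $\PP^1$. Define a subsheaf $\cE\subset\cO^N$ on $X\times\PP^1$ by
\begin{align}\label{E:Hecke}
  \cE=g_i\bigl(S+(t-t_i)^r\cO^N\bigr)\qquad\text{near $X\times\{t_i\}$,}
\end{align}
and by $\cE=\cO^N$ elsewhere. It is locally free of rank $N$. Let
\begin{align*}
  \pi:\cY=\Gr_b(\cE)\longrightarrow\PP^1 .
\end{align*}
The variety $\cY$ is smooth and projective of dimension $n+1$. Away from the
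$t_i$ it is the constant family with fiber $X\times Y$. Let $\ep\in H^2(\cY)$
be the class of a fiber.

\begin{thm}\label{T:Chev}
Let $\al,\be>0$ and $c$ be real, and put $u=\be/\al$. There is a graded
$\C[\ep]$-linear isomorphism $H^*(\cY)\cong V\oplus\ep V$ under which
multiplication by
\begin{align*}
  L=\al\,c_1(Q)+\be\,c_1(Q')+c\,\ep
\end{align*}
becomes the operator $E+\ep\,(c-\be Mr\,K_u)$.
\end{thm}
\begin{proof}
The quotient $\cO^N/\cE$ is the restriction of $Q$ to $X\times D$, where
$D=r\sum_i t_i$. So $[\cE]=[\cO^N]-[Q]+[Q(-D)]$ in $K$-theory. If
$x_1,\dots,x_a$ are the Chern roots of $Q$, then
\begin{align*}
  P(y)=y^N\prod_{i=1}^a\frac{y-x_i+Mr\ep}{y-x_i}
      =y^N+Mr\,\ep\sum_{k=0}^{N-1}p_k(Q)\,y^{N-1-k}.
\end{align*}
Let $B_k\in\gl_N$ send $y^{N-1}$ to $y^{N-1-k}$ and kill the other $y^i$. In
the basis $1,\dots,y^{N-1}$ of $R[y]/(P(y))$, multiplication by $y$ is
$E-Mr\ep\sum_k p_k(Q)B_k$. Thus \eqref{E:wedge} identifies $H^*(\cY)$ with
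$V\oplus\ep V$ in such a way that
\begin{align*}
  c_1(Q)=E\otimes1,\qquad
  c_1(Q')=1\otimes E-Mr\,\ep\sum_{k=0}^{N-1}E^k\otimes B_k .
\end{align*}

Let $\delta$ act on $H^{2p}(X)\otimes H^{2q}(Y)$ by the scalar $\al^p\be^q$.
The operator $E^k\otimes B_k$ raises $p$ by $k$ and lowers $q$ by $k$.
Therefore
\begin{align*}
  \delta^{-1}L\,\delta=E+\ep\Bigl(c-\be Mr\sum_{k=0}^{N-1}u^k\,
  E^k\otimes B_k\Bigr),
\end{align*}
where $E$ acts diagonally on $V$. We have $E^k\in\g_k$ and $\tr(E^kB_k)=1$.
By Lemma \ref{L:avg} the average of the sum is $K_u$. Now apply Lemma
\ref{L:gauge}, and note that $\ep A$ has degree zero.
\end{proof}

\begin{cor}\label{C:HL}
With the same notation:
\begin{enumerate}
\item $L^{n+1}=(n+1)(c-\be Mr\,\ka_u)\,\ep L^n$.
\item If $L$ is ample, then $c/(\be Mr)$ is not an eigenvalue of $K_u$ on $V$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $U=c-\be MrK_u$. It commutes with $SU(2)$, so
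\begin{align}\label{E:power}
  (E+\ep U)^{s+1}=E^{s+1}+(s+1)\,\ep\,UE^s .
\end{align}
For $s=n$ we have $E^{n+1}=0$, and $U$ acts on the image of $E^n$ by the
scalar $c-\be Mr\ka_u$. This gives (1).

Suppose that $\ker U\ne0$. This kernel is an $SU(2)$-submodule, so it contains
a lowest weight vector $v\ne0$, of some degree $p\le n/2$. Put $s=n-2p$. Then
$E^{s+1}v=0$ and $UE^sv=0$. By \eqref{E:power}, $L^{n+1-2p}$ is not injective
on $H^{2p}(\cY)$. An ample real class is a K\"ahler class, so by the hard
Lefschetz theorem $L$ is not ample.
\end{proof}

\section{The inequality for fermions}
By Corollary \ref{C:HL}, the class $L$ has positive volume exactly when
$c/(\be Mr)>\ka_u$, provided that it is ample on the fibers of $\pi$. In this
section we choose the $g_i$ so that $L$ is ample on almost all of this range.
That leaves no room for an eigenvalue above $\ka_u$.

Fix integers $\al>\be>0$, and put $u=\be/\al$ and
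$\cL=(\det Q)^\al\otimes(\det Q')^\be$.

\subsection{Relative ampleness}
\begin{lem}\label{L:relample}
The line bundle $\cL$ is $\pi$-ample.
\end{lem}
\begin{proof}
It suffices to check the fibers, and only those over the $t_i$ are in
question. By \eqref{E:Hecke} the restriction $\cE_i$ of $\cE$ to
$X\times\{t_i\}$ fits in an exact sequence $0\to Q\to\cE_i\to S\to0$. Hence
$\La^b\cE_i\otimes\det Q$ has a filtration with graded pieces
\begin{align*}
  \La^{b-j}Q\otimes\La^jS\otimes\det Q\cong\La^{b-j}Q\otimes\La^{N-a-j}S^* .
\end{align*}
These are globally generated, and an extension of nef bundles is nef
\cite[Theorem 6.2.12]{La}. By the Pl\"ucker embedding, $\det Q\otimes\det Q'$
is nef on $\Gr_b(\cE_i)$ and ample relative to $X$. The tensor product of a
positive power of such a bundle with the pullback of an ample bundle on $X$ is
ample. Since $\cL=(\det Q)^{\al-\be}\otimes(\det Q\otimes\det Q')^\be$, the
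lemma follows.
\end{proof}

\subsection{The filtration of a single modification}\label{S:filt}
Let $\cY_0$ be the family with $M=r=1$, $t_1=0$ and $g_1=1$. Take $m$ so large
that, on $\cY_0$, the bundle $\cL^m$ is $\pi$-globally generated and has no
higher direct images. Put
\begin{align*}
  Z=H^0\bigl(X,(\det Q)^{m\al}\bigr)\otimes H^0\bigl(Y,(\det Q')^{m\be}\bigr).
\end{align*}
By the Borel--Weil theorem, $Z$ is an irreducible representation of
$U(N)\times U(N)$. We give it an invariant Hermitian form.

The sections of $\cL^m$ on $\cY_0$ over the affine line form a
$\C[t]$-lattice in $Z[t,t^{-1}]$. The subsheaf $S+t\cO^N$ is preserved by
rescaling $t$ and by the diagonal $GL_N$, so the lattice is too. It therefore
equals $\bigoplus_j t^jZ_{\le j}$ for an increasing filtration of $Z$ that is
stable under the diagonal $GL_N$. Let $Z_j$ be the orthogonal complement of
$Z_{\le j-1}$ in $Z_{\le j}$. Let $\Theta$ be the Hermitian operator that acts
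on $Z_j$ by $j$. It commutes with the diagonal $U(N)$. Put
$\theta_m=\tr\Theta/\dim Z$.

\begin{lem}\label{L:mean}
We have $\theta_m=m\be\ka_u+O(1)$ as $m\to\infty$.
\end{lem}
\begin{proof}
On $\cY_0$ we have $\pi_*\cL^m=\bigoplus_jZ_j\otimes\cO(-j)$, so
$\chi(\cY_0,\cL^m)=\dim Z-\tr\Theta$. Let $L_0=c_1(\cL)$. By Riemann--Roch,
\begin{align*}
  \chi(\cY_0,\cL^m)=\frac{m^{n+1}}{(n+1)!}\int L_0^{n+1}+O(m^n),\qquad
  \dim Z=\frac{m^n}{n!}\int\ep L_0^n+O(m^{n-1}).
\end{align*}
The last integral is positive. By Corollary \ref{C:HL}(1) we have
$L_0^{n+1}=-(n+1)\be\ka_u\,\ep L_0^n$, and the claim follows.
\end{proof}

For $g\in U(N)$ let $\Theta^g$ be the conjugate of $\Theta$ by
$(1,g)\in U(N)\times U(N)$.

\begin{lem}\label{L:design}
There are $M\ge1$ and $g_1,\dots,g_M\in U(N)$ such that every eigenvalue of
$\sum_i\Theta^{g_i}$ is at most $M(\theta_m+1)$.
\end{lem}
\begin{proof}
The operator $\int\Theta^g\,dg$ commutes with $1\times U(N)$. It also commutes
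with the diagonal $U(N)$, because $\Theta$ does. By Schur's lemma it is a
scalar, and its trace shows that the scalar is $\theta_m$. Approximate the
integral by a finite average.
\end{proof}

\subsection{Many modifications}
Let $\Theta_1,\dots,\Theta_M$ be Hermitian operators on $Z$ with integer
eigenvalues, and let $Z_{i,j}$ be the $j$-eigenspace of $\Theta_i$. Let
$\cV\subset Z\otimes\C(t)$ be the vector bundle on $\PP^1$ that equals
$Z\otimes\cO$ away from the $t_i$ and has stalk
\begin{align}\label{E:stalk}
  \bigoplus_j\,(t-t_i)^{rj}\,Z_{i,j}\otimes\cO_{t_i}
\end{align}
at $t_i$. The following bound is proved in Appendix \ref{S:Wronski}.

\begin{prop}\label{P:Wronski}
Let $\theta$ be the largest eigenvalue of $\sum_i\Theta_i$. Then $\cV(d)$ is
globally generated for every integer $d\ge r\theta+M\dim Z$.
\end{prop}

\begin{thm}\label{T:fermion}
For $0\le u\le1$, the largest eigenvalue of $K_u$ on
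$\La^a\C^N\otimes\La^b\C^N$ is $\ka_u$.
\end{thm}
\begin{proof}
By continuity we may assume that $u=\be/\al$ with integers $\al>\be>0$. Fix a
large $m$ and choose $g_1,\dots,g_M$ by Lemma \ref{L:design}. For any $r$ and
any distinct points $t_i$, form the family $\cY$ of Section \ref{S:Chev}.

Near $t_i$, the automorphism $g_i$ of $\cO^N$ identifies $(\cY,\cL)$ with the
pullback of $(\cY_0,\cL)$ along $t\mapsto(t-t_i)^r$. For $t\ne t_i$ this
identification is the action of $(1,g_i)$ on $X\times Y$. By flat base change,
$\pi_*\cL^m$ is the bundle $\cV$ attached to $\Theta_i=\Theta^{g_i}$, and
$\pi^*\cV\to\cL^m$ is surjective. By Proposition \ref{P:Wronski}, the class
$c_1(\cL)+(d/m)\ep$ is nef for some integer
\begin{align*}
  d\le Mr(\theta_m+1)+M\dim Z+1 .
\end{align*}
By Lemma \ref{L:relample}, the class $c_1(\cL)+c\ep$ is ample for large $c$.
Taking convex combinations, it is ample for every real $c>d/m$.

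Let $\ka$ be an eigenvalue of $K_u$; it is real. Corollary \ref{C:HL}(2) gives
$\be Mr\ka\le d/m$. Hence
\begin{align*}
  \be\ka\le\frac{\theta_m+1}{m}+\frac{\dim Z+1}{mr}.
\end{align*}
Let $r\to\infty$, and then let $m\to\infty$. By Lemma \ref{L:mean} we obtain
$\ka\le\ka_u$.
\end{proof}

\section{The inequality for arbitrary weights}

\subsection{The main theorem}
Call a sequence $k=(k_1,\dots,k_{N-1})$ \emph{Newtonian} if
\begin{align*}
  (2\ell+1)k_\ell=\int_0^1u^{\ell-1}\,d\nu(u)\qquad(1\le\ell\le N-1)
\end{align*}
for a finite positive measure $\nu$ on $[0,1]$. Call it \emph{strictly
Newtonian} if $\nu$ can be chosen with infinite support. The Green's function
$k_\ell=1/(\ell(\ell+1))$ is strictly Newtonian, with $d\nu=(1+u)\,du$.

\begin{thm}\label{T:main}
Let $\la$ and $\mu$ be dominant weights of $U(N)$.
\begin{enumerate}
\item For $0\le u\le1$, the largest eigenvalue of $K_u$ on
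$V_\la\otimes V_\mu$ is $\ka_u(\la,\mu)$, its eigenvalue on
$v_\la\otimes v_\mu$.
\item If $k$ is Newtonian, the largest eigenvalue of
$\sum_{\ell\ge1}k_\ell\Om_\ell$ is also attained on $v_\la\otimes v_\mu$.
\item If $k$ is strictly Newtonian and $\dim V_\la,\dim V_\mu>1$, the
corresponding eigenspace is the irreducible $SU(2)$-module generated by
$v_\la\otimes v_\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that (1) holds for $(\la',\mu)$ and for $(\la'',\mu)$. Embed
$V_{\la'+\la''}$ in $V_{\la'}\otimes V_{\la''}$. A matrix $T$ acts on this
product as $T\otimes1+1\otimes T$. So $K_u$ on
$V_{\la'+\la''}\otimes V_\mu$ is the restriction of the sum of two operators,
bounded above by $\ka_u(\la',\mu)$ and $\ka_u(\la'',\mu)$. Since
\eqref{E:kappa} is bilinear, (1) holds for $(\la'+\la'',\mu)$. The same
argument applies to $\mu$. If one factor is a power of the determinant, only
$\Om_0$ contributes and $K_u$ is a scalar. Every dominant weight is the sum of
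such a weight and of fundamental weights, so (1) follows from Theorem
\ref{T:fermion}.

For a unit vector $\psi$, consider the polynomial
\begin{align*}
  f_\psi(u)=u^{-1}\bigl(\ka_u(\la,\mu)-\ip{\psi}{K_u\psi}\bigr).
\end{align*}
It is a polynomial because $\Om_0$ is a scalar, and it is nonnegative on
$[0,1]$ by (1). Integrating against $\nu$ gives (2).

In case (3), a maximizer $\psi$ has $f_\psi=0$ on an infinite set, so
$f_\psi(0)=0$. Thus $\Om_1$ has the same expectation in $\psi$ as in
$v_\la\otimes v_\mu$. Up to a positive factor, $\Om_1$ is the scalar product
of the two spins. On the product of spins $j,j'>0$ that operator has largest
eigenvalue $jj'$, attained only on spin $j+j'$. If $j$ or $j'$ is zero, the
operator vanishes. The largest spins in $V_\la$ and $V_\mu$ are positive and
occur once. This proves (3).
\end{proof}

\subsection{Symplectic and odd orthogonal groups}
Let $G\subset U(N)$ be the connected group preserving the $SU(2)$-invariant
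bilinear form on $\C^N$. It is the compact group $Sp(N)$ for even $N$, and
$SO(N)$ for odd $N$. Write $T^t$ for the adjoint with respect to this form.
Since $E^t=-E$, we have $T^t=(-1)^\ell T$ on $\g_\ell$. So the complexified
Lie algebra of $G$ is the sum of the $\g_\ell$ with $\ell$ odd.

\begin{cor}
For $0\le u\le1$, the largest eigenvalue of
$\sum_{\ell\ \mathrm{odd}}u^\ell\,\Om_\ell/(2\ell+1)$ on the tensor product of
two irreducible representations of $G$ is attained on the highest weight
vector.
\end{cor}
\begin{proof}
The automorphism $T\mapsto-T^t$ commutes with $*$ and fixes $H$. Twisting
$V_\mu$ by it gives an irreducible unitary representation with the same
highest weight vector. By Theorem \ref{T:main}, both $K_u$ and
$\sum_\ell(-1)^{\ell+1}u^\ell\Om_\ell/(2\ell+1)$ attain their largest
eigenvalue on $v_\la\otimes v_\mu$. Hence so does their mean. Every
irreducible representation of $G$ is generated by the highest weight vector of
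some $V_\la$.
\end{proof}

\subsection{Matrices with given spectrum}
Product states give a rearrangement inequality for matrices. For a Hermitian
matrix $A$, let $A\dn$ be the decreasing diagonal matrix with the same
eigenvalues. Let $\Delta^{-1}=\sum_{\ell\ge1}\pi_\ell/(\ell(\ell+1))$ be the
Green's operator of the fuzzy Laplacian. In Zeitlin's model of the Euler
equations on the sphere \cite{Z,MV}, the flow preserves the spectrum of the
vorticity $A$ and its energy $\frac12\tr(A\,\Delta^{-1}A)$.

\begin{cor}
Let $k$ be Newtonian and let $\Phi=\sum_{\ell\ge1}k_\ell\pi_\ell$. For all
Hermitian matrices $A$ and $B$,
\begin{align}\label{E:matrix}
  \tr\bigl(A\,\Phi(B)\bigr)\le\tr\bigl(A\dn\,\Phi(B\dn)\bigr).
\end{align}
In particular $\Phi(B)$ is majorized by $\Phi(B\dn)$. Among the matrices with
the spectrum of $A$, the energy is maximized exactly by the $SU(2)$-conjugates
of $A\dn$.
\end{cor}
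\begin{proof}
If $A=g\la g^{-1}$ and $B=g'\mu g'^{-1}$ have integer eigenvalues, apply
Theorem \ref{T:main}(2) to the vector $gv_\la\otimes g'v_\mu$. The general
case follows by homogeneity and continuity. Majorization follows from Ky Fan's
principle, on taking for $A$ a projection.

Suppose that $A$ has the same energy as $A\dn$. Apply \eqref{E:matrix} with
$B=A$ and with $\nu$ a point mass at $u$. The difference of the two sides is a
polynomial in $u$ that is nonnegative on $[0,1]$, and its integral against
$(1+u)\,du$ is zero. So it vanishes at $u=0$, which says that $\pi_1A$ and
$\pi_1A\dn$ have the same norm. The latter is a nonnegative multiple of $H$.
After conjugating $A$ by $SU(2)$ we may therefore assume that
$\tr(AH)=\tr(A\dn H)$. As $H$ is strictly decreasing, this forces $A=A\dn$.
The converse holds because the energy is $SU(2)$-invariant.
\end{proof}

\appendix

\section{Proof of Proposition \ref{P:Wronski}}\label{S:Wronski}
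The bundle $\cV$ is a sum of line bundles. It is enough to show that a nonzero
map $\varphi:\cV\to\cO(e)$ can exist only for $e\ge-r\theta-M\dim Z$.

Regard $\varphi$ as a linear map $Z\to\C(t)$. Each $\varphi(z)$ is $O(t^e)$ at
infinity and is regular on $\C\setminus\{t_1,\dots,t_M\}$. Put
$Z_{i,\le j}=\bigoplus_{j'\le j}Z_{i,j'}$. By \eqref{E:stalk}, for
$z\in Z_{i,\le j}$ the function $\varphi(z)$ has a pole of order at most $rj$
at $t_i$. Here a pole of negative order is a zero.

Let $W=(\ker\varphi)^\perp$ and $s=\dim W\ge1$. Let $P$ be the orthogonal
projection onto $W$, so that $\varphi=\varphi P$. The Wronskian $w$ of the
image under $\varphi$ of a basis of $W$ is a nonzero rational function. Up to
a constant it does not depend on the basis. It is $O(t^{se})$ at infinity and
is regular on $\C\setminus\{t_1,\dots,t_M\}$.

Fix $i$. Choose a basis $z_1,\dots,z_s$ of $W$ adapted to the filtration
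$P(Z_{i,\le j})$, and let $j_h$ be the least $j$ with
$z_h\in P(Z_{i,\le j})$. Then $\varphi(z_h)$ has a pole of order at most
$rj_h$ at $t_i$. So $w$ has a pole of order at most
$r\sum_hj_h+\binom s2$ there.

Let $P_j$ be the orthogonal projection onto $Z_{i,\le j}$, and let $J$ exceed
all eigenvalues of $\Theta_i$. Then $\Theta_i=J-\sum_{j<J}P_j$. Since
$0\le PP_jP\le1$, we have
\begin{align*}
  \dim P(Z_{i,\le j})=\operatorname{rank}(PP_jP)\ge\tr(PP_j).
\end{align*}
It follows that
\begin{align*}
  \sum_hj_h=sJ-\sum_{j<J}\dim P(Z_{i,\le j})\le\tr(P\Theta_i).
\end{align*}
The divisor of $w$ has degree zero. Therefore
\begin{align*}
  -se\le\sum_{i=1}^M\Bigl(r\tr(P\Theta_i)+\binom s2\Bigr)
  \le s\,(r\theta+M\dim Z). \qed
\end{align*}

\section{Examples}

\begin{ex}\label{X:three}
Let $N=3$ and $a=b=1$, so that $V=\C^3\otimes\C^3$. Here $\Om_0=\frac13$, the
operator $\Om_1$ is half the scalar product of the spins, and
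$\Om_0+\Om_1+\Om_2$ exchanges the two factors. The eigenvalues are as follows.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|}\hline
\text{spin}&\Om_1&\Om_2&K_u\\ \hline
2&\frac12&\frac16&\frac13+\frac u6+\frac{u^2}{30}\\
1&-\frac12&-\frac56&\frac13-\frac u6-\frac{u^2}6\\
0&-1&\frac53&\frac13-\frac u3+\frac{u^2}3\\ \hline
\end{array}
\end{equation*}
On product states $\Om_2$ is at most $\frac23$, by the Cauchy--Schwarz
inequality. On the entangled state of spin $0$ it equals $\frac53$.

The ring $H^*(\cY_0)$ has generators $x,y,\ep$ and relations $x^3=\ep^2=0$ and
$y^3=-\ep(y^2+xy+x^2)$. For $L=\al x+\be y$ we find
\begin{align*}
  \int L^5=-(10\al^2\be^3+5\al\be^4+\be^5),\qquad
  5\int\ep L^4=30\al^2\be^2 .
\end{align*}
The ratio is $-\be\bigl(\frac13+\frac u6+\frac{u^2}{30}\bigr)$, in agreement
with Corollary \ref{C:HL}(1) and the first row of the table.
\end{ex}

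\begin{ex}\label{X:sharp}
Let $a=b=1$ and let $N$ be arbitrary. In $H^*(\cY_0)$ we have
$x^{N-1-\ell}y^{N+\ell}=-\ep x^{N-1}y^{N-1}$ for $0\le\ell\le N-1$. So
Corollary \ref{C:HL}(1) gives
\begin{align*}
  \ka_u=\frac1N\sum_{\ell=0}^{N-1}b_\ell\,u^\ell,\qquad
  b_\ell=\prod_{i=1}^\ell\frac{N-i}{N+i}.
\end{align*}
On the $SU(2)$-invariant vector of $\C^N\otimes\C^N$, the operator
$1\otimes T$ agrees with $T^t\otimes1$. By Schur's lemma, $\Om_\ell$ acts on
this vector by $(-1)^\ell(2\ell+1)/N$. Hence, for odd $N$, the operator $K_u$
has the eigenvalue
\begin{align*}
  \frac1N\cdot\frac{1+u^N}{1+u}.
\end{align*}
Fix $u>1$. We have $b_\ell\le1$, and $b_\ell\to0$ uniformly for $\ell\ge N/2$
as $N\to\infty$. Thus $N\ka_u=o(u^N)$, and the inequality of Theorem
\ref{T:main}(1) fails for all large odd $N$. For $u<0$ it fails already for
$N=2$.
\end{ex}

\end{document}
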